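# A short proof of the Mande–Sanyal sampling theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mande and Sanyal proved that querying about $\sqrt k$ random parities from the Fourier support of a $k$-sparse Boolean function reduces its sparsity by a constant factor in expectation. They also proved that fewer parities suffice when the support "folds" well. We derive both theorems, with better parameters, from one short lemma about triples. The lemma is proved by deleting a point of largest degree from each triple and computing a second moment.

## 1. Results and previous work

Let $f:\mathbb F_2^n\to\{-1,1\}$ have Fourier expansion $\sum_\alpha \hat f(\alpha)\chi_\alpha$, support $S=\{\alpha:\hat f(\alpha)\ne0\}$ and sparsity $k=|S|$. Logarithms are base 2.

A *$p$-sample* of a finite set contains each element independently with probability $\min(p,1)$. For $R\subseteq S$, the *bucket complexity* $B(R)$ is the number of cosets of $\operatorname{span}R$ that meet $S$. It bounds the sparsity of $f$ after the parities in $R$ have been queried.

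For $\gamma\neq0$, let $O_\gamma$ be the set of two-element subsets of $S$ with sum $\gamma$. The function $f$ is *$(\delta,\ell)$-folding* if at least $\delta\binom k2$ of the pairs $\{\alpha,\beta\}\subseteq S$ satisfy $|O_{\alpha+\beta}|\ge k^\ell+1$.

**Theorem 1.** Let $k\ge2$, and let $R$ be a $\frac1{2\sqrt k}$-sample of $S$. Then $\mathbb E\,B(R)\le\frac{65}{66}k$.

**Theorem 2.** Let $k\ge 2$, and let $f$ be $(\delta,\ell)$-folding, where $0<\delta\le1$ and $\ell\ge0$. Put $q=20/\sqrt{\delta k^{1+\ell}}$, and let $R$ be a $p$-sample of $S$.

- (a) If $p\ge q$, then $\mathbb E\,B(R)\le k-\delta k/8$.
- (b) If $p\ge 3q\log k$, then $B(R)\le k-\delta k/4$ with probability at least $1-1/k$.

### Previous work

Tsang, Wong, Xie and Zhang [TWXZ], improving on Shpilka, Tal and Volk [STV], proved that $f$ has a parity decision tree of depth $O(\sqrt k)$. This is still the best bound in terms of $k$ alone; see [Z]. Their proof chooses parities greedily from the sizes of the Fourier coefficients and does not address random parities.

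The main result of Mande and Sanyal [MS] is that naive sampling suffices. They prove two theorems.

- Their Theorem 3.2 is Theorem 1 above, for large $k$ and with a constant of about $0.995$ in place of $65/66$.
- Their Theorem 3.3 is Theorem 2(b) for large $k$ and $\ell\le1-\Omega(1)$. It uses the larger rate $p=4000\log k/(\delta k^{(1+\ell)/2})$ and has the weaker conclusion $B(R)\le k-\delta k/6$.

So Theorems 1 and 2 contain both statements at full strength. The separate structural results of [MS] (Theorems 3.7 and 3.8) are not treated here.

I know of no proofs of the two sampling theorems other than the original ones. The first uses two stages of sampling, a threshold between high and low degrees, Markov's inequality, an auxiliary inequality and a Chernoff bound. The second is a separate, longer argument with further pruning steps and both upper and lower tail estimates.

### What is new

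Lemma 3 below replaces both arguments. It treats the sample in one stage, has no degree threshold or case distinction, and needs no concentration inequality. It also gives the better parameters above and the logarithm-free Theorem 2(a).

The reduction to triples in Section 3 is due to [MS], and we prove it again in full. The deletion rule in Lemma 3 is a threshold-free version of their separation of high and low degrees. It adapts the degree-ordering trick familiar from triangle listing [CN]. No outside result is needed beyond Cauchy–Schwarz and Jensen's inequality.

## 2. The lemma

For $x\ge0$, put
$$\varphi(x)=\frac{x^2}{1+4x+x^2}.$$
This function is increasing, with $\varphi(1/4)=1/33$ and $\varphi(5)=25/46>1/2$.

**Lemma 3.** Consider $m$ triples in a finite set, any two of which share at most one point. For $0\le p\le1$, a $p$-sample contains two points of some triple with probability at least $\varphi(p\sqrt m)$.

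*Proof.* Assume $x=p\sqrt m>0$. The degree of a point is the number of triples containing it, so the degrees sum to $3m$.

**From each triple, delete a point of largest degree**, breaking ties arbitrarily. The remaining pairs are distinct, so they form a graph with $m$ edges.

Suppose a point $v$ lies on $D$ of these edges. The points deleted from the corresponding $D$ triples are distinct, because these triples already share $v$. Each deleted point has degree at least that of $v$, which is at least $D$. Hence $D^2\le3m$, and so $D\le2\sqrt m$.

Let $X$ be the number of edges inside the sample. Then $\mathbb EX=mp^2=x^2$. Each edge meets at most $4\sqrt m$ other edges. Counting ordered pairs of equal, adjacent and disjoint edges gives
$$\mathbb EX^2\le m\left(p^2+4\sqrt m\,p^3+mp^4\right)=x^2(1+4x+x^2).$$
By Cauchy–Schwarz, $\Pr[X>0]\ge(\mathbb EX)^2/\mathbb EX^2\ge\varphi(x)$. ∎

## 3. Proofs of the theorems

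Say that $R$ *merges* $\alpha\in S$ if the coset $\alpha+\operatorname{span}R$ contains another element of $S$. Merged elements lie at least two to a coset, so
$$B(R)\le k-\tfrac12\,\#\{\alpha\in S: R\text{ merges }\alpha\}.\tag{1}$$

Fix $\alpha\in S$, and consider the three-element subsets of $S$ with sum $\alpha$. Let $m_\alpha$ be their number. None of them contains $\alpha$, since its other two points would then be equal. Any two of them share at most one point, since two points determine the third.

If $R$ contains two points $\beta,\gamma$ of such a triple $\{\beta,\gamma,\eta\}$, then $\alpha+\eta=\beta+\gamma\in\operatorname{span}R$, so $R$ merges $\alpha$. By Lemma 3, a $p$-sample $R$ with $p\le 1$ therefore satisfies
$$\Pr[R\text{ merges }\alpha]\ge\varphi\left(p\sqrt{m_\alpha}\right).\tag{2}$$

For $\beta\in S\setminus\{\alpha\}$, the triples through $\beta$ correspond exactly to the pairs in $O_{\alpha+\beta}$ other than $\{\alpha,\beta\}$. This is because distinct pairs with the same sum are disjoint. Thus
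$$3m_\alpha=\sum_{\beta\in S\setminus\{\alpha\}}\left(|O_{\alpha+\beta}|-1\right).\tag{3}$$

**Proof of Theorem 1.** For distinct $\alpha,\beta\in S$, comparing coefficients of $\chi_{\alpha+\beta}$ in $f^2=1$ gives Titsworth's identity [T]:
$$\sum_{\{\gamma,\eta\}\in O_{\alpha+\beta}}\hat f(\gamma)\hat f(\eta)=0.$$
The sum is nonempty and its terms are nonzero, so $|O_{\alpha+\beta}|\ge2$.

By (3), $3m_\alpha\ge k-1>0$. Since $m_\alpha$ is an integer, $4m_\alpha\ge3m_\alpha+1\ge k$. By (2), every $\alpha$ is merged with probability at least $\varphi(1/4)=1/33$. Taking expectations in (1) gives $\mathbb E\,B(R)\le k-k/66$. ∎

**Proof of Theorem 2.** If $p\ge1$, then $B(R)=1$ and both claims hold. So assume $p<1$.

Let $U$ be the set of $\alpha\in S$ for which at least $\delta(k-1)/2$ elements $\beta\in S\setminus\{\alpha\}$ satisfy $|O_{\alpha+\beta}|\ge k^\ell+1$. Counting ordered pairs $(\alpha,\beta)$ with $|O_{\alpha+\beta}|\ge k^\ell+1$ gives
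$$\delta k(k-1)\le|U|(k-1)+k\cdot\frac{\delta(k-1)}2,$$
so $|U|\ge\delta k/2$.

For $\alpha\in U$, identity (3) gives $m_\alpha\ge\delta(k-1)k^\ell/6\ge\delta k^{1+\ell}/12$. Hence $q\sqrt{m_\alpha}\ge20/\sqrt{12}>5$. By (2), a sample of rate at least $q$ merges $\alpha$ with probability at least $1/2$. Taking expectations in (1) proves (a).

For (b), let $t=\lceil2\log k\rceil\le3\log k$. The union of $t$ independent $q$-samples is a sample of rate at most $tq\le p$, so we may couple it to lie inside $R$. Enlarging a set preserves merging. Therefore $R$ fails to merge a given $\alpha\in U$ with probability at most $2^{-t}\le k^{-2}$.

By a union bound, $R$ merges all of $U$ with probability at least $1-1/k$. In that case (1) gives $B(R)\le k-\delta k/4$. ∎

## 4. Parity decision trees

Let $\mathrm{PDT}(f)$ be the least depth of a decision tree that computes $f$ by querying parities of the input. The consequences drawn in [MS] follow by a short induction.

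**Corollary 4.**

- (a) Every Boolean function of sparsity $k$ satisfies $\mathrm{PDT}(f)\le66\sqrt k$.
- (b) Fix $0<\delta\le1$, $0\le\ell<1$ and $k_0\ge2$. Suppose that every restriction of $f$ to an affine subspace, including $f$ itself, either has sparsity below $k_0$ or is $(\delta,\ell)$-folding. Then $\mathrm{PDT}(f)=O_{\delta,\ell,k_0}\left(k^{(1-\ell)/2}\right)$.

*Proof.* Querying the parities in $R$ confines the input to an affine subspace. On that subspace, characters from the same coset of $\operatorname{span}R$ agree up to sign. The restriction of $f$ is therefore a Boolean function of sparsity at most $B(R)$. Parities in the coordinates of the subspace are parities of the original input, up to known constants.

(a) Induct on $k$. If $k=1$, one query suffices. For $k\ge2$, take $R$ as in Theorem 1. By Jensen's inequality,
$$\mathbb E\left[|R|+66\sqrt{B(R)}\right]\le\left(\tfrac12+\sqrt{65\cdot66}\right)\sqrt k<66\sqrt k.$$
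Fix an outcome with $|R|+66\sqrt{B(R)}<66\sqrt k$. In particular $B(R)<k$. Query $R$ and apply the induction hypothesis to each restriction.

(b) Put $\theta=(1-\ell)/2$. Choose $C\ge k_0$ so large that $20\delta^{-1/2}+C(1-\delta/8)^\theta<C$. We prove $\mathrm{PDT}(f)\le Ck^\theta$ by induction on $k$.

If $k<k_0$, query all of $S$. Otherwise let $R$ be a $q$-sample, so that $\mathbb E|R|\le20\delta^{-1/2}k^\theta$. Theorem 2(a) and Jensen's inequality give
$$\mathbb E\left[|R|+C\,B(R)^\theta\right]<Ck^\theta.$$
The hypothesis passes to restrictions, so we conclude as in (a). ∎

Part (b) removes the logarithmic factor from [MS, Corollary 3.4]. That corollary assumes that *all* Boolean functions of large sparsity are $(\delta,\ell)$-folding. Hatami, Hosseini, Lovett and Ostuni [HHLO] later showed that this assumption is false for any fixed $\delta,\ell>0$, which is why we state the hypothesis for a single function and its restrictions. Theorems 1 and 2 do not depend on that assumption.
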